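\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof that decompositions of small rank\\ preserve $\chi$-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Kr\'al' proved that the graphs that decompose along cuts of
bounded rank into pieces from a hereditary $\chi$-bounded class form a
$\chi$-bounded class. We give a short, self-contained proof. Group the vertices
by the lowest common ancestor of their closed neighborhood in the decomposition
tree. A column basis of each cut shows that every group has small chromatic
number, and linear independence of rows shows that the graph of groups can be
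colored greedily. A refinement improves the loss per unit of clique number from
exponential to linear in the rank, which is the best possible order.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $N(v)$ for the set of neighbors of $v$,
and $N[v]=N(v)\cup\{v\}$. A class of graphs is \emph{hereditary} if it is closed
under taking induced subgraphs. It is \emph{$\chi$-bounded} if some function $f$
satisfies $\chi(G)\le f(\omega(G))$ for all its members $G$, where $\chi$ and
$\omega$ are the chromatic number and the clique number.

We use the definitions of~\cite{DK}. A \emph{decomposition} of a graph $G$ is a
tree $T$ with an arbitrary map $\tau\colon V(G)\to V(T)$. Each edge of $T$ splits
$T$ into two subtrees, whose preimages form a cut $(A,B)$ of $G$. The \emph{rank}
of this cut is the rank over $\mathbb F_2$ of the $A\times B$ submatrix of the
adjacency matrix of $G$. The \emph{rank} of the decomposition is the largest rank
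of these cuts. The \emph{piece} $G_t$ at a node $t$ is the spanning subgraph of
$G$ formed by the edges $uv$ such that $t$ lies on the path of $T$ from $\tau(u)$
to $\tau(v)$, ends included. The decomposition is \emph{$\GG$-bounded} if all its
pieces belong to the class $\GG$.

\begin{theorem}[Dvo\v{r}\'ak and Kr\'al'~\cite{DK}]\label{thm:main}
Let $\GG$ be a hereditary $\chi$-bounded class and let $r$ be an integer. The
class of graphs admitting a $\GG$-bounded decomposition of rank at most $r$ is
$\chi$-bounded.
\end{theorem}

\paragraph{Previous work.}
The proof in~\cite{DK} shows that if all pieces are $k$-colorable, then $G$ has a
coloring with $2^r(k+1)$ colors and no monochromatic maximum clique (provided
that $G$ has an edge). It splits one side of each cut into classes of vertices
with equal neighborhoods on the other side. It then builds a sequence of partial
colorings subject to four invariants, one of which keeps the coloring consistent
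with the classes at all nodes still to be visited. To my knowledge, this has
remained the simplest proof of the full theorem.

Bonamy and Pilipczuk~\cite{BP} proved that such decompositions also preserve
\emph{polynomial} $\chi$-boundedness. Their proof is longer. It uses Colcombet's
factorization theorem and the substitution theorem of Chudnovsky, Penev, Scott
and Trotignon.

The best-known consequence of Theorem~\ref{thm:main} is that graphs of bounded
rank-width are $\chi$-bounded. This consequence has been extended to bounded
twin-width, with a short proof in~\cite{TW3} and a polynomial bound in~\cite{BT}.
It has also been extended to bounded merge-width~\cite{BG} and to bounded
sim-width (see~\cite{NR}, which also reports an independent proof by Bria\'nski,
Giocanti, Legrand-Duchesne, Micek, Oum and Walczak). These extensions do not
contain Theorem~\ref{thm:main}, where the pieces may be, for instance, arbitrary
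bipartite graphs.

\paragraph{What is new.}
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} in full, using only greedy
coloring, products of colorings, and elementary facts about matrix rank.

The proof partitions the vertices into sets $W_t$, one for each node $t$. These
sets are implicit in~\cite{DK}, as the batches in which vertices receive their
colors. The new observation is that \emph{contracting each set $W_t$ to a vertex
gives an $r$-degenerate graph}. The sets can therefore be colored independently
of one another. This removes the need for the partial colorings and their
invariants, for the neighborhood classes, and for colorings of the pieces that
respect twins. The surrounding devices are standard: see~\cite{SS} for induction
on $\omega$ through neighborhoods, and~\cite{BG} for a recent use of degenerate
quotients.

Section~\ref{sec:linear} is not needed for Theorem~\ref{thm:main}. It refines the
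argument so that each step of the induction on $\omega$ costs a factor of $2rk$,
in place of the factor $2^r(k+1)$ in~\cite{DK}. It follows that the largest
chromatic number of a triangle-free graph of rank-width at most $r$ is
$\Theta(r)$. As in~\cite{DK}, our bounds are not polynomial in $\omega$; we do not
reprove the result of~\cite{BP}.

\section{The proof}\label{sec:proof}

\begin{lemma}\label{lem:main}
Let $r,k,c$ be positive integers. Suppose that $G$ has a decomposition $(T,\tau)$
of rank at most $r$ whose pieces are $k$-colorable, and that $G[N(v)]$ is
$c$-colorable for every vertex $v$. Then $\chi(G)\le (r+1)rkc$.
\end{lemma}

\begin{proof}
Root $T$ arbitrarily, and regard each node as an ancestor of itself. Let $V_t$ be
the set of vertices that $\tau$ maps into the subtree rooted at $t$. Let $M_t$ be
the submatrix of the adjacency matrix with rows $V_t$ and columns
$V(G)\setminus V_t$; its rank is at most $r$. The \emph{home} of a vertex $u$ is
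the lowest node $t$ with $N[u]\subseteq V_t$. Let $W_t$ be the set of vertices
with home $t$.

\medskip\noindent
(1) \emph{Each graph $G[W_t]$ is $rkc$-colorable.}

\smallskip\noindent
Let $s$ be a child of $t$, and choose at most $r$ columns that span the column
space of $M_s$. Every vertex of $W_t\cap V_s$ has a neighbor outside $V_s$, so its
row in $M_s$ is nonzero, and hence is nonzero in a chosen column. Thus
$W_t\cap V_s$ is covered by at most $r$ neighborhoods and is $rc$-colorable. These
sets are disjoint for different children $s$, and every edge of $G[W_t]$ either
lies inside one of them or belongs to $G_t$. So $G[W_t]$ is the union of an
$rc$-colorable graph and a $k$-colorable graph. The product of the two colorings
proves~(1).

\medskip\noindent
(2) \emph{Each node $t$ has at most $r$ proper ancestors $a$ with
$W_a\cap V_t\ne\emptyset$.}

\smallskip\noindent
List these ancestors from lowest to highest as $a_1,\dots,a_m$, put $a_0=t$, and
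pick $u_i\in W_{a_i}\cap V_t$ for $1\le i\le m$. Then $u_i$ has a neighbor outside
$V_{a_{i-1}}$, whereas $u_1,\dots,u_{i-1}$ have none. Hence the rows of
$u_1,\dots,u_m$ in $M_t$ are linearly independent, which proves~(2).

\medskip
Color the nodes of $T$ greedily from the root down with $r+1$ colors, so that each
node differs from its ancestors described in~(2). Give each vertex of $W_t$ the
pair consisting of the color of $t$ and its own color from~(1).

Let $uv$ be an edge. If $u$ and $v$ have the same home, their second coordinates
differ. Otherwise, as both homes are ancestors of $\tau(u)$, we may assume that
the home $a$ of $u$ is a proper ancestor of the home $t$ of $v$. Then
$u\in N[v]\subseteq V_t$, so $W_a\cap V_t\neq\emptyset$, and the first coordinates
differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $r\ge1$ and that $\GG$ is $\chi$-bounded by a nondecreasing
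function $f$ with positive integer values. Put $F(1)=1$ and
$F(w)=(r+1)r\,f(w)\,F(w-1)$ for $w\ge2$. Let $G$ have a $\GG$-bounded
decomposition of rank at most $r$, and let $\omega(G)\le w$. We prove
$\chi(G)\le F(w)$ by induction on $w$, the case $w=1$ being trivial.

Restricting $\tau$ to $N(v)$ replaces the pieces by induced subgraphs and the cut
matrices by submatrices. Thus $G[N(v)]$ also has a $\GG$-bounded decomposition of
rank at most $r$. Its clique number is at most $w-1$, so it is $F(w-1)$-colorable.
Each piece is a subgraph of $G$ that belongs to $\GG$, so it is $f(w)$-colorable.
Now apply Lemma~\ref{lem:main}.
\end{proof}

\section{A supplement: linear dependence on the rank}\label{sec:linear}

Steps (1) and (2) each cost a factor of about $r$. With more bookkeeping, one rank
estimate can serve for both. The labeling below follows an idea from~\cite{DK}:
avoid the colors that already appear on the boundary of the current subtree.

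\begin{proposition}\label{prop:linear}
Under the hypotheses of Lemma~\ref{lem:main}, $\chi(G)\le 2rkc$.
\end{proposition}

\begin{proof}
We may assume that $G$ has no isolated vertices. Root $T$ arbitrarily. Then, for
each vertex $u$, attach a new leaf to $\tau(u)$ and map $u$ to that leaf instead.
The new cuts have rank at most $1$, and the old cuts and the pieces at old nodes
are unchanged. Define $V_t$, $M_t$ and homes as before. Every home is an old node.

Fix a linear order on $V(G)$. For a vertex $u$, let $s(u)$ be the child of its home
with $u\in V_{s(u)}$, and let $p(u)$ be the first neighbor of $u$ outside
$V_{s(u)}$. Partition $V(G)$ into \emph{blocks} according to the pair
$(s(u),p(u))$. Each block $B$ has well-defined values $s(B)$ and $p(B)$, and a
well-defined home, the parent of $s(B)$. It is $c$-colorable, because
$B\subseteq N(p(B))$.

Let $\BB_t$ be the set of blocks that meet $V_t$ and whose home is a proper
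ancestor of $t$. We claim that $|\BB_t|\le r$. For $B\in\BB_t$, the node $s(B)$ is
an ancestor of $t$, so $p(B)\notin V_t$. List $\BB_t$ as $B_1,\dots,B_m$, with
$s(B_i)$ going from highest to lowest and with ties broken by increasing $p(B_i)$.
Pick $u_i\in B_i\cap V_t$. Then $u_i$ is adjacent to $p(B_i)$, but $u_j$ is not
adjacent to $p(B_i)$ when $j>i$. Indeed, if $s(B_j)=s(B_i)$, this follows from the
choice of $p(u_j)$ as a first neighbor; otherwise it follows from
$N[u_j]\subseteq V_{s(B_i)}$. So the rows of $u_1,\dots,u_m$ in $M_t$ are linearly
independent, and the claim holds.

Label the blocks one at a time, in order of nondecreasing depth of their homes.
Give a block $B$ with home $t$ a label from $\{1,\dots,2r\}$ not yet used on
$\BB_{s(B)}\cup\BB_t$. This is possible, since that set has at most $2r$ members
and contains $B$. For every node $t$ we obtain:
\begin{itemize}
\item[(a)] A block with home $t$ and a block of $\BB_t$ have different labels,
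because the latter was labeled earlier.
\item[(b)] Distinct blocks $B,B'\in\BB_t$ have different labels. Indeed, suppose
that $B'$ was labeled before $B$. Then the home of $B'$ is a proper ancestor of
$s(B)$, and $B'$ meets $V_t\subseteq V_{s(B)}$. Hence $B'\in\BB_{s(B)}$.
\end{itemize}

Fix a proper $c$-coloring of each block and a proper $k$-coloring of the piece at
each old node. Color each vertex by a triple: the label of its block, its color in
its block, and its color in the piece at its home.

Let $uv$ be an edge, and let $t$ be the lowest common ancestor of $\tau(u)$ and
$\tau(v)$. The homes of $u$ and $v$ are ancestors of $t$. If both equal $t$, the
third coordinates differ, since $uv\in E(G_t)$. If $u$ and $v$ share a block, the
second coordinates differ. In the remaining case their blocks are distinct, one
belongs to $\BB_t$, and the other has home $t$ or belongs to $\BB_t$. The first
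coordinates then differ by (a) or~(b).
\end{proof}

A graph with at least two vertices has \emph{rank-width} at most $r$ if it has a
decomposition of rank at most $r$ in which all inner nodes of $T$ have degree
three and $\tau$ is a bijection onto the leaves. A one-vertex graph has
rank-width~$0$.

\begin{corollary}
Let $r\ge1$. Every nonempty graph $G$ of rank-width at most $r$ satisfies
$\chi(G)\le(4r)^{\omega(G)-1}$. The largest chromatic number of a triangle-free
graph of rank-width at most $r$ lies between $\lceil r/2\rceil+1$ and $4r$.
\end{corollary}

\begin{proof}
The proof of Proposition~\ref{prop:linear} allows any root, and it uses the
coloring of $G_t$ only on $V_t$. Root a decomposition witnessing the rank-width at
a leaf. Then every $G_t[V_t]$ is bipartite, and this remains true when $\tau$ is
restricted to an induced subgraph. So we may take $k=2$ throughout the induction
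on the clique number, which gives the upper bounds.

For $r=1$ the lower bound is attained by $K_2$. For $r\ge2$ it follows from two
published results, with $q=r-1$. For every $q\ge1$ there is a triangle-free graph
of tree-width at most $q$ and chromatic number $\lceil(q+3)/2\rceil$~\cite{DKaw}.
Every graph of tree-width at most $q$ has rank-width at most $q+1$~\cite{Oum}.
\end{proof}

These triangle-free graphs satisfy the hypotheses of Lemma~\ref{lem:main} with
$k=3$ and $c=1$. Hence the factor $2r$ in Proposition~\ref{prop:linear} cannot be
replaced by a sublinear function of $r$.

\begin{thebibliography}{9}

\bibitem{BG}
M.~Bonamy and C.~Geniet,
$\chi$-boundedness and neighbourhood complexity of bounded merge-width graphs,
arXiv:2504.08266 (2025).

\bibitem{BP}
M.~Bonamy and M.~Pilipczuk,
Graphs of bounded cliquewidth are polynomially $\chi$-bounded,
\emph{Advances in Combinatorics} 2020:8.

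\bibitem{TW3}
\'E.~Bonnet, C.~Geniet, E.~J.~Kim, S.~Thomass\'e and R.~Watrigant,
Twin-width III: Max Independent Set, Min Dominating Set, and Coloring,
arXiv:2007.14161 (2020).

\bibitem{BT}
R.~Bourneuf and S.~Thomass\'e,
Bounded twin-width graphs are polynomially $\chi$-bounded,
\emph{Advances in Combinatorics} 2025:2.

\bibitem{DKaw}
Z.~Dvo\v{r}\'ak and K.~Kawarabayashi,
Triangle-free graphs of tree-width $t$ are $\lceil(t+3)/2\rceil$-colorable,
\emph{European J. Combin.} 66 (2017), 95--100.

\bibitem{DK}
Z.~Dvo\v{r}\'ak and D.~Kr\'al',
Classes of graphs with small rank decompositions are $\chi$-bounded,
\emph{European J. Combin.} 33 (2012), 679--683; arXiv:1107.2161.

\bibitem{NR}
A.~Nikabadi and P.~Rz\c{a}\.zewski,
Induced packing treewidth III. Branch decompositions,
arXiv:2611.12358 (2026).

\bibitem{Oum}
S.~Oum,
Rank-width is less than or equal to branch-width,
\emph{J. Graph Theory} 57 (2008), 239--244.

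\bibitem{SS}
A.~Scott and P.~Seymour,
A survey of $\chi$-boundedness,
\emph{J. Graph Theory} 95 (2020), 473--504.

\end{thebibliography}

\end{document}
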